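\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\EE{{\mathcal E}}\def\NN{{\mathcal N}}\def\RR{{\mathcal R}}\def\pp{{\mathfrak p}}
\def\supp{\operatorname{supp}}\def\dist{\operatorname{dist}}
\def\ms{\medskip}\def\no{\noindent}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\title{Beurling-Malliavin theory on a punctured line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landau showed that a system of exponentials of finite density can be complete on the whole of $\R\setminus\Z$. We compute the least Beurling-Malliavin density of a system that is complete on $\R\setminus X$, for an arbitrary discrete set $X$ and arbitrary complex frequencies. Up to the factor $2\pi$, it is the infimum of the orders of difference equations having a non-zero solution supported on $X$. A similar formula holds on any interval. For $X$ of subquadratic growth we obtain a converse of Landau's theorem: the density is finite if and only if $X$ contains a two-sided arithmetic progression. We also show that a union of arbitrarily short intervals in $[0,1]$ may need one third of the density needed for $[0,1]$, and that the constant $1/3$ is sharp.
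\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Completeness on an interval}
Given $\Lambda\subset\C$, let $\EE_\Lambda=\{e^{i\lambda t}:\lambda\in\Lambda\}$, and let $R(\Lambda)$ be the {\it radius of completeness}: the supremum of those $a$ for which $\EE_\Lambda$ spans $L^2(-a,a)$, or zero if there are none. We write
$$\hat f(z)=\int e^{izt}\,df(t)$$
and identify functions with absolutely continuous measures. We will use both theorems of Beurling and Malliavin \cite{BM1}, \cite{BM2}; see also \cite{Koo}.

\ms\no(BM1) {\it If $\omega\ge0$ is a Lipschitz function and $\int\omega(x)(1+x^2)^{-1}dx<\infty$, then for every $\eta>0$ there is a non-zero $\rho\in L^2(-\eta,\eta)$ with $|\hat\rho|\le e^{-\omega}$ on $\R$.}

\ms\no(BM2) {\it If $\sum|\Im\lambda^{-1}|<\infty$, then $R(\Lambda)=\pi D_{\rm eff}(\Lambda^*)$. Otherwise $R(\Lambda)=\infty$.}

\ms\no Here $\Lambda^*$ is the real sequence $\lambda^*=1/\Re\lambda^{-1}$, where $\lambda\in\Lambda$ and $\Re\lambda\ne0$. Its effective density $D_{\rm eff}$ is the supremum of those $a$ for which one can find disjoint intervals $l$ with
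\begin{equation}\label{long}
\#(\Lambda^*\cap l)\ge a|l|,\qquad \sum_l\frac{|l|^2}{1+\dist^2(0,l)}=\infty .
\end{equation}

Makarov and Poltoratski \cite{MP} recast (BM2) as a formula for the critical parameter in a family of Toeplitz kernels, and extended it from $e^{iax}$ to inner functions whose arguments grow like a power. This widens the class of functions whose completeness can be tested. In the present paper we keep the exponentials and widen the class of sets. On a disconnected set the annihilator of $\EE_\Lambda$ is no longer a scalar Toeplitz kernel, and the critical density turns out to depend on arithmetic.

\subsection{Landau's phenomenon}
For an open set $\Omega\subset\R$ we give $C(\Omega)$ the topology of uniform convergence on compact subsets. In 1964 Landau \cite{La} found arbitrarily small perturbations $\Lambda$ of $2\pi\Z$ such that $\EE_\Lambda$ is complete in $C(\R\setminus\Z)$. Such a system is incomplete on every interval longer than $1$, and yet it is complete on finite unions of intervals of arbitrarily large measure. Extensions and applications can be found in \cite{U}, \cite{OU1}, \cite{Lev}; see \cite{BFLT} for recent work on the related problem of universal completeness.

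On a disconnected set, two sequences of the same density may behave differently. One can still ask how dense a complete system has to be. We define the {\it critical length}
$$\ell(\Omega)=\inf\{2R(\Lambda):\ \EE_\Lambda\text{ is complete in }C(\Omega)\}.$$
For a compact set $K$ we define $\ell(K)$ in the same way, with $L^2(K)$ in place of $C(\Omega)$. By (BM2), $\ell/2\pi$ is the least effective density of a complete system. The critical length of an interval is its length, and Landau's theorem says that $\ell(\R\setminus\Z)=1$.

The length of any component of $\Omega$ is a lower bound for $\ell(\Omega)$. We are not aware of any other lower bound that applies to all sequences. The closest earlier result is due to Olevskii and Ulanovskii \cite[Section 6]{OU2}, and it concerns real separated sequences. They showed that such a sequence cannot be a set of uniqueness if the spectrum contains long progressions of equal intervals with many rationally independent steps, as happens when the gaps are random.

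We will find $\ell(\Omega)$ for all sets of Landau's type, that is, for intervals from which a discrete set has been removed.

\subsection{Recurrent measures}
A set is {\it discrete} if it has no finite accumulation points. A discrete measure is a sum $u=\sum u_x\delta_x$ over such a set; the masses are complex and may grow at any rate. We say that a discrete measure $u\ne0$ is {\it recurrent of order at most $D$} if
$$q*u=0$$
for some non-zero finitely supported measure $q$ whose support has diameter at most $D$. For $E\subset\R$ we put
$$r(E)=\inf\{D:\ \text{some recurrent measure of order at most $D$ has no atoms in }E\},$$
with $\inf\emptyset=\infty$.

The Dirac comb on $x_0+h\Z$ is recurrent of order $h$. Recurrent measures on $\Z$ are the two-sided linear recurrence sequences. There are also many examples that do not live on a lattice, such as the Fourier transforms of the quasicrystals of Kurasov and Sarnak \cite{KS}; cf.\ \cite{OU3}.

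\subsection{The critical length}
Our main result is the following formula.

\begin{thmA}
Let $I$ be an open interval, bounded or not, let $X\subset I$ have no accumulation points in $I$, and let $\Omega=I\setminus X$. Then
$$\ell(\Omega)=\sup_K\ell(K)=\sup_J r(J\setminus X),$$
where $K$ runs over compact subsets of $\Omega$ and $J$ over compact subintervals of $I$. The infimum defining $\ell(\Omega)$ is attained. In the case $I=\R$ we have
$$\ell(\R\setminus X)=r(\R\setminus X).$$
\end{thmA}

The frequencies are not assumed to be real, separated, or regularly distributed. The theorem says that whenever a system of finite density is complete on $\R\setminus X$, the set $X$ carries an exact solution of a difference equation with finitely many terms.

\subsection{A converse of Landau's theorem}

\begin{thmB}
Let $X\subset\R$ be a discrete set such that
\begin{equation}\label{growth}
\liminf_{t\to+\infty}t^{-2}\,\#(X\cap[0,t])=0.
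\end{equation}

\no(i) If $X$ contains a progression $x_0+h\Z$, $h>0$, then some real $\Lambda$ with $2R(\Lambda)\le h$ gives a complete system in $C(\R\setminus X)$.

\no(ii) If $X$ contains no such progression, then for every $\Lambda\subset\C$ the system $\EE_\Lambda$ is complete in $C(\R\setminus X)$ if and only if $R(\Lambda)=\infty$.
\end{thmB}

Part (i) is Landau's theorem. Part (ii), together with (BM2), describes all complete systems on $\R\setminus X$. It applies to the squarefree integers, to $\{\lfloor n\sqrt2\rfloor\}$, and to $\{n+\alpha_n\}$ whenever $0\ne\alpha_n\to0$.

When $X$ does contain progressions, they need not give the best density.

\begin{cor}
Let $p$ be a prime, and let $X$ be a union of $k\ge1$ residue classes modulo $p$. Then
$$\ell(\R\setminus X)=p+1-k,$$
and this value is attained by a real sequence.
\end{cor}

\subsection{Finite unions of intervals}
Already for three intervals the critical length is discontinuous. If $\Omega_\delta=(-1-\delta,2+\delta)\setminus\{0,1\}$, then
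\begin{equation}\label{three}
\ell(\Omega_0)=1,\qquad \ell(\Omega_\delta)=2\quad(0<\delta\le1).
\end{equation}
With many components, the length of the longest one may fail to give even the order of magnitude.

\begin{thmC}
Let $m(\delta)$ be the supremum of $\ell(K)$ over all sets $K\subset[0,1]$ that are finite unions of disjoint closed intervals shorter than $\delta$. Then
$$\frac13\le m(\delta)\le\frac13+2\delta .$$
The lower bound is approached by making small holes in $[0,1]$ at rationally independent points.
\end{thmC}

\subsection{What remains open}
We prove the inequality $\ell(\Omega)\le\sup_Kr(K)$ for every open set, but the opposite inequality only for the sets in Theorem A. Our lower bounds cover real sequences. Our extremal sequences, however, are real only if the exponential polynomials $\hat q$ involved have real zeros, so in general we do not compute the infimum over real $\Lambda$. We also do not know whether \eqref{growth} is needed in Theorem B.

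\subsection{The structure of the proof}
Lemmas and propositions are referred to by the numbers of their subsections.

\ms\no(1) {\it Complete systems}: a recurrent measure yields a system that is complete away from its support; Section 2. This is Landau's construction, with the lattice replaced by the zeros of an exponential polynomial.

\ms\no(2) {\it Approximate recurrences}: a complete system yields a convolution equation that holds, with an exponentially small error, on a long interval of frequencies; Section 3. Here we use (BM1).

\ms\no(3) {\it Exact masses}: the polynomial relations that hold with exponential accuracy form a prime ideal. This ideal defines a measure on $X$; Section 4.1.

\ms\no(4) {\it Exact equation}: the measure is recurrent, with no loss in the order; Sections 4.2--4.4.

\ms\no(5) {\it Supports of recurrent measures}: these give Theorems B and C; Section 5.

\section{Complete systems from recurrent measures}

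\subsection{Difference equations}
Let $q\ne0$ be finitely supported, with extreme atoms $s_-\le s_+$. Expanding in geometric series, we obtain discrete measures $q_+^{-1}$ on $[-s_-,\infty)$ and $q_-^{-1}$ on $(-\infty,-s_+]$ such that $q*q_\pm^{-1}=\delta_0$.

\begin{lem}
(i) If a discrete solution of $q*v=0$ has no atoms in some closed interval of length $s_+-s_-$, then $v=0$.

\no(ii) If $u$ is discrete and $q*u=0$ on $[\alpha,\beta]$, then $u$ coincides on $[\alpha-s_+,\beta-s_-]$ with a discrete solution of $q*v=0$ on $\R$.
\end{lem}

\begin{proof}
(i) If $x$ were the first atom to the right of the interval, then $q*v$ would have mass $q_{s_-}v_x\ne0$ at $x+s_-$. The left side is similar.

(ii) Let $u'$ be the restriction of $u$ to $[\alpha-s_+,\beta-s_-]$. Then $q*u'=e_-+e_+$, where $e_-$ and $e_+$ are finitely supported in $(-\infty,\alpha)$ and $(\beta,\infty)$ respectively. Take $v=u'-q_-^{-1}*e_--q_+^{-1}*e_+$.
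\end{proof}

\subsection{A gap theorem}
Let $u$ be recurrent, $q*u=0$, and let the extreme atoms of $q$ be $0$ and $D$. Let $Z$ be the zero sequence of $Q(z)=\hat q(-z)$, with multiplicities. It is classical \cite{Lan} that $Z$ lies in a horizontal strip and that
\begin{equation}\label{count}
\#\{\lambda\in Z:\ \Re\lambda\in l\}\le\frac D{2\pi}|l|+C
\end{equation}
for all intervals $l$. By a {\it block} we mean a finite sequence
$$Z(\theta,N)=\{\lambda+\theta:\ \lambda\in Z,\ N\le\Re\lambda\le2N\}.$$
A point $\lambda$ of multiplicity $m$ contributes the functions $t^je^{i\lambda t}$, $0\le j<m$.

\begin{lem}
Suppose that for every rational $\theta\in[0,1]$ the sequence $\Lambda$ contains blocks $Z(\theta,N)$ with arbitrarily large $N$. Then $\EE_\Lambda$ is complete in $C(K)$ for every compact set $K$ disjoint from $\supp u$.
\end{lem}

\begin{proof}
Assume the contrary. Convolving an annihilating measure with a narrow bump, we get a smooth function $f\ne0$ with compact support disjoint from $\supp u$, such that $\hat f$ vanishes on $\Lambda$. Fix $\theta$ and put $f_\theta(t)=e^{i\theta t}f(t)$. Denoting reflection by a check, we set
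$$g(s)=(\check u*f_\theta)(s)=\sum_xu_xf_\theta(s+x).$$
Then $\check q*g=0$, and $g=0$ on some interval $[-\eta,\eta]$. Let $g_\pm=g1_{\R_\pm}$. The function
$$g_0=\check q*g_+=-\check q*g_-$$
is supported in $[\eta-D,-\eta]$. We consider the Carleman transform $G=\hat g_0/Q$, cf.\ \cite{Ka}. If $H$ is large, then
\begin{equation}\label{G}
|G(x+iy)|\le Ce^{-\eta|y|}
\end{equation}
for $|y|\ge H$.

Put $v=\check u1_{\R_+}$. Both $\sigma=\check q*v$ and $k=g_+-v*f_\theta$ have compact support, and
$$G=\hat\sigma\hat f_\theta/Q+\hat k .$$
Hence $G$ has no poles in the strip $N\le x\le2N$ if $Z(\theta,N)\subset\Lambda$. Since $Q$ is almost periodic, $|Q|$ is bounded below on a relatively dense family of vertical segments $[x-iH,x+iH]$. By the maximum principle, \eqref{G} holds in the whole strip $N+C\le x\le2N-C$, with constants independent of $N$. The mean value inequality on circles of radius $N/5$ now gives
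$$\log|G(x+iH)|\le C-cN,\qquad 4N/3\le x\le5N/3 .$$
This happens for arbitrarily large $N$, so the logarithmic integral of $G$ over the line $y=H$ diverges. As $G$ is bounded above this line, $G=0$. Thus $\check q*g_\pm=0$, and applying the one-sided inverses we get $g=0$.

For each $s$, the finite sum $\sum_xu_xf(s+x)e^{i\theta x}$ therefore vanishes at all rational $\theta\in[0,1]$. So all its coefficients vanish. Since $u\ne0$, we get $f=0$, a contradiction.
\end{proof}

\subsection{The upper bound}

\begin{prop}
For every open set $\Omega$ there is a set $\Lambda$ such that $\EE_\Lambda$ is complete in $C(\Omega)$ and
$$2R(\Lambda)\le D:=\sup_Kr(K),$$
where $K$ runs over compact subsets of $\Omega$.
\end{prop}

\begin{proof}
We may assume $D<\infty$. Exhaust $\Omega$ by compact sets $K_m$, and choose recurrent measures of order at most $D+1/m$ with no atoms in $K_m$.

At step $m$ we use the $m$-th measure. By Lemma 2.2, finitely many of its blocks suffice to approximate $1,t,\dots,t^m$ on $K_m$ with error less than $1/m$. These blocks can be taken as far out, and as far apart, as we wish. We then split each multiple point into distinct points within distance $1$ of it. Divided differences converge to derivatives, so the approximation persists if the new points are close enough. Let $\Lambda$ be the union of the blocks from all steps. Then $\EE_\Lambda$ is complete in $C(\Omega)$.

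Number the blocks consecutively, and let $N_k$ be the parameter $N$ of the $k$-th block. This block lies in a strip $|\Im z|\le C_k$ and satisfies \eqref{count} with constants $D_k$ and $C_k\ge1$. These constants do not depend on $N_k$, and $\limsup D_k\le D$. We choose
$$N_k\ge\max\{100,\ 4N_{k-1},\ (C_1+\dots+C_k)^4\}.$$
Then $\sum|\Im\lambda^{-1}|<\infty$ and $|\lambda^*-\Re\lambda|\le1$. For each $D'>D$ and each interval $l\subset[-T,T]$, $T\ge1$, we have
$$\#(\Lambda^*\cap l)\le\frac{D'}{2\pi}|l|+O(T^{1/4}).$$
If $a>D/2\pi$, the first condition in \eqref{long} therefore forces $|l|\le C(1+\dist(0,l))^{1/4}$. For disjoint intervals with this property the series in \eqref{long} converges. By (BM2), $2R(\Lambda)\le D$.
\end{proof}

\no{\bf Remark.} If the functions $\hat q$ used in the construction have only real zeros, then $\Lambda$ can be chosen real.

\section{Approximate recurrences}

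\subsection{Definition}
Let $D>0$, let $I$ be an open interval with $|I|>D$, and let $X\subset I$ be discrete. We write $I_D=\{t:[t-D,t]\subset I\}$. For a measure $\phi$ on $[0,D]$ we put
$$\Phi(z)=\hat\phi(z)\cdot e^{iDz}\,\overline{\hat\phi(\bar z)} .$$
If $|\hat\phi|\le1$ on $\R$, then both factors are bounded by $1$ in the upper halfplane $\C_+$. Their sizes reflect the behavior of $\phi$ near $0$ and near $D$.

An {\it approximate recurrence of order $D$} on $(I,X)$ consists of numbers $L_n\to\infty$ and $\eta_n\to0$, finite measures $\phi_n$ on $[0,D]$, finite measures $u_{n,x}$ on $[-\eta_n,\eta_n]$ for $x\in X$, and compactly supported finite measures $e_n$, with the following properties.

\ms\no(A1) The functions $\hat\phi_n$, $\hat u_{n,x}$, $\hat e_n$ are bounded by $1$ on $\R$, and $|\hat e_n|\le e^{-L_n/2}$ on $[-L_n,L_n]$.

\ms\no(A2) $\max_{|z-i|\le1/2}|\Phi_n(L_nz)|\ge e^{-o(L_n)}$.

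\ms\no(A3) $|\hat u_{n,x_*}(0)|\ge e^{-o(L_n)}$ for some fixed $x_*\in X$.

\ms\no(A4) On each compact subset of $I_D$ we have, for all large $n$,
$$\sum_{x\in X}\phi_n*u_{n,x}*\delta_x=e_n .$$

\subsection{A Lipschitz majorant}
We use the following theorem of Beurling \cite{Be} and Dahlberg \cite{Da} on minimally thin sets; see also \cite[Theorem 1.1]{KSV}, where it is stated at a finite boundary point. {\it If $s\ge0$ is superharmonic in $\C_+$ and $\inf s(\zeta)/\Im\zeta=0$, then}
\begin{equation}\label{thin}
\int_{\{s(\zeta)>\Im\zeta\}}\frac{dA(\zeta)}{1+|\zeta|^2}<\infty .
\end{equation}
Here $dA$ is area measure. For $z\in\C_+$, let $\Delta_z$ be the closed disc with center $z$ and radius $\Im z/2$.

\begin{lem}
Let $\|\phi\|_1=1$, let $[0,D]$ be the convex hull of $\supp\phi$, and let $0<\eta<1$. There is a $\frac12$-Lipschitz function $\omega\ge1/\eta$ such that $\int\omega(x)(1+x^2)^{-1}dx<\infty$ and
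$$\max_{\Delta_{\xi+i\omega(\xi)}}|\Phi|\ge e^{-\eta\,\omega(\xi)},\qquad\xi\in\R .$$
\end{lem}

\begin{proof}
Let $B$ be the set of points $z=x+iy$, $y\ge1$, such that $|\Phi|<e^{-\eta y}$ on $\Delta_z$. By the Paley-Wiener theorem, neither factor of $\Phi$ has an inner divisor $e^{iaz}$ with $a>0$. So \eqref{thin} applies to $s=-\frac3{2\eta}\log|\Phi|$. The set in \eqref{thin} contains all discs $\Delta_z$, $z\in B$. Define
$$\omega_0(t)=\sup_{z\in B}\big(y-|t-x|/2\big)_+,$$
with $\omega_0=0$ if $B$ is empty.

By \eqref{thin}, the points of $B$ with $y\ge|x|/12$ form a bounded set, so their contribution to $\omega_0$ is bounded. Consider finitely many of the other points. From their intervals $(x-2y,x+2y)$ choose a disjoint subfamily greedily, in order of decreasing length. Let $z_k=x_k+iy_k$ be the chosen points. The supremum over our finite set is at most $\sum_ky_k1_{\{|t-x_k|<6y_k\}}$. The discs $\Delta_{z_k}$ are disjoint, and
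$$y_k\int_{|t-x_k|<6y_k}\frac{dt}{1+t^2}\le C\int_{\Delta_{z_k}}\frac{dA(\zeta)}{1+|\zeta|^2}.$$
By \eqref{thin} and monotone convergence, $\omega_0(t)(1+t^2)^{-1}$ is integrable. In particular $\omega_0$ is finite and $\frac12$-Lipschitz.

Put $\omega=\omega_0+1/\eta$. The point $\xi+i\omega(\xi)$ is not in $B$, since otherwise $\omega_0(\xi)\ge\omega(\xi)$.
\end{proof}

\subsection{Application of the multiplier theorem}

\begin{prop}
Let $I$ be bounded, $|I|>D$, and let $X\subset I$ be finite. Suppose that the sets
$$K_\eta=\{t\in\bar I:\ \dist(t,X)\ge\eta\}$$
satisfy $\ell(K_\eta)<D$ for all $\eta>0$. Then there is an approximate recurrence of order $D$ on $(I,X)$.
\end{prop}

\begin{proof}
Since $|I|>D$, the set $X$ is not empty. Fix $\eta<1$ so small that the intervals $[x-5\eta,x+5\eta]$, $x\in X$, are disjoint and lie in $I$. Choose $\Lambda$ with $2R(\Lambda)<D$ such that $\EE_\Lambda$ is complete in $L^2(K_\eta)$.

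There is a non-zero $\phi\in L^2$, supported on an interval shorter than $D$, such that $\phi*P=0$ for all $P$ in the linear span of $\EE_\Lambda$. After a translation and a convolution with $\delta_0+\delta_d$ for a suitable $d>0$, the convex hull of $\supp\phi$ is exactly $[0,D]$. Normalize $\|\phi\|_1=1$. Take $\omega$ from Lemma 3.2, and then $\rho\in L^2(-\eta,\eta)$ from (BM1).

For $P$ in the span of $\EE_\Lambda$ write
$$P1_{\bar I}=P_{\rm out}+\sum_{x\in X}P_x*\delta_x,\qquad P_{\rm out}=P1_{K_{5\eta}},\quad P_x(t)=P(x+t)1_{\{|t|<5\eta\}},$$
and put $M(P)=\max_x\|\hat\rho\hat P_x\|_\infty$.

Fix $x_1\in X$, and let $P$ run through a sequence converging in $L^2(K_\eta)$ to the indicator of $[x_1+4\eta,x_1+5\eta]$. Then $\|P_{\rm out}\|_1\to0$. On $(2\eta,\infty)$ the functions $\rho*P_{x_1}$ converge to $\rho*1_{[4\eta,5\eta]}$, which is non-zero and supported there. Hence $M(P)$ stays away from zero. We fix $P$ with $M=M(P)>\|P_{\rm out}\|_1$, and set
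$$u_x=M^{-1}\rho*P_x,\qquad e=-M^{-1}\phi*\rho*P_{\rm out}.$$
Then $u_x$ is supported in $[-6\eta,6\eta]$, $|\hat u_x|\le1$, and $|\hat e|\le e^{-\omega}$. Since $\phi*(P1_{\bar I})=0$ on $I_D$, we have
$$\sum_x\phi*u_x*\delta_x=e$$
at all points of $I_D$ whose distance from its endpoints exceeds $\eta$.

By the Riemann-Lebesgue lemma, $|\hat u_{x_*}(\xi)|=1$ for some $x_*\in X$ and $\xi\in\R$. Put $L=\omega(\xi)\ge1/\eta$, so that $\omega\ge L/2$ on $[\xi-L,\xi+L]$. Multiply $\phi$ and $e$ by $e^{i\xi t}$, and $u_x$ by $e^{i\xi(t+x)}$. This preserves the equation and moves $\xi$ to the origin.

Now let $\eta\to0$ along a sequence on which $x_*$ does not change. We have checked (A1), (A3) and (A4), and (A2) follows from Lemma 3.2.
\end{proof}

\section{Exact recurrences}

In this section we fix an approximate recurrence of order $D$ on $(I,X)$, and we pass to subsequences freely. A sequence of functions is {\it negligible} on a set if it is uniformly $O(e^{-cL_n})$ there, for some $c>0$.

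\subsection{The limit measure}
For entire functions $F_n$ we write
$$\langle F_n\rangle(z)=L_n^{-1}\log|F_n(L_nz)|.$$
We recall the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}. A sequence $v_n$ that is locally uniformly bounded above in $\C$ either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $v$. Along such a subsequence,
\begin{equation}\label{usc}
\limsup v_n(z_n)\le v(z)\qquad\text{whenever }z_n\to z .
\end{equation}

Let $y=\Im z$ and $y^-=\max(-y,0)$. By (A1), $\langle\hat\phi_n\rangle\le Dy^-$. By (A2) and \eqref{usc}, every subsequential limit is equal to $Dy^-$ at some point of each open halfplane. The maximum principle gives
\begin{equation}\label{phi}
\langle\hat\phi_n\rangle\to Dy^-\quad\text{in }L^1_{\rm loc}.
\end{equation}

Let $\RR$ be the ring of polynomials with integer coefficients in the variables $U_x$, $x\in X$. For $p\in\RR$, let $p[n]$ be the measure obtained by substituting $u_{n,x}$ for $U_x$, with convolution as multiplication. The support of $p[n]$ shrinks to the origin, and $|\widehat{p[n]}|\le C_p$ on $\R$. So every limit of $\langle\widehat{p[n]}\rangle$ is non-positive in the whole plane, and hence constant. As $\RR$ is countable, we can assume that
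$$\langle\widehat{p[n]}\rangle\to\nu(p)\in[-\infty,0]\qquad\text{for all }p\in\RR .$$
We have $\nu(p_1p_2)=\nu(p_1)+\nu(p_2)$ and $\nu(p_1\pm p_2)\le\max(\nu(p_1),\nu(p_2))$. Therefore
$$\pp=\{p\in\RR:\ \nu(p)<0\}$$
is a prime ideal containing no non-zero integers. By \eqref{usc}, if $p\in\pp$ then $\widehat{p[n]}$ is negligible on $[-L_n,L_n]$. In particular, (A3) shows that $U_{x_*}\notin\pp$.

The field of fractions of $\RR/\pp$ is countable and has characteristic zero, so it embeds in $\C$. Let $a_x$ be the image of $U_x$. Then for $p\in\RR$,
\begin{equation}\label{generic}
p(a)=0\quad\Longleftrightarrow\quad p\in\pp .
\end{equation}
We call $u=\sum_{x\in X}a_x\delta_x$ the {\it limit measure}. It is non-zero, because $a_{x_*}\ne0$.

\subsection{Cutting an interval into finite classes}
The following is a version of Rokhlin's lemma for a group of translations.

\begin{lem}
Let $S$ be a compact interval and $E\subset\R$ a finite symmetric set. Call $s,s'$ adjacent if $s-s'\in E$. There are a finite union of closed intervals $W\subset S$ of arbitrarily small measure and a finite set $F$ such that the component of each point $t$ in the graph on $S\setminus W$ is contained in $t+F$.
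\end{lem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_k$ be a basis of the group generated by $E$; we may assume $k\ge1$. We identify this group with $\Z^k$ and use the maximum norm. Let $M$ be a bound for the norms of the elements of $E$, and let $\kappa>0$ be small.

By Kronecker's theorem, there are $\lambda_1,\dots,\lambda_k\ge1$ and a real matrix $A$ such that
$$\lambda_i\gamma_j\equiv A_{ij}\pmod1,\qquad\|A-\kappa\,{\rm Id}\|\le\kappa/2 .$$
Put
$$W=\{t\in S:\ \dist(\lambda_it,\Z)\le2\kappa M\ \text{ for some }i\}.$$
Then $|W|\le4k\kappa M(|S|+2)$.

If $t\in S\setminus W$, a step $m\in E$ changes the fractional part of $\lambda_it$ by exactly $(Am)_i$. The total displacement $m$ along a path in $S\setminus W$ therefore satisfies $\|Am\|<1$. Hence $\|m\|<2/\kappa$.
\end{proof}

\subsection{Auxiliary functions}
The next construction counts dimensions, as in Siegel's lemma.

\begin{lem}
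Let $\epsilon>0$, and let $W'$ be a finite union of non-degenerate closed intervals with $|W'|\le\epsilon/100$. For large $n$ there are $C^1$ functions $\psi_n$ supported in $[0,\epsilon]$ such that

\no(i) $|\hat\psi_n|\le1$ on $\R$, with equality at some point of $[-L_n,L_n]$;

\no(ii) $\int_{|\xi|>L_n}(1+|\xi|)|\hat\psi_n(\xi)|\,d\xi$ is negligible;

\no(iii) $\psi_n*\phi_n$ is negligible on $W'$.
\end{lem}

\begin{proof}
We drop the index $n$. Let $m=\lfloor\epsilon L/32\rfloor$ and $\sigma=\epsilon/(4m)$, so that $\sigma L\ge8$. For a polynomial $P\ne0$ of degree at most $m$, define $\psi$ by
$$\hat\psi(\xi)=e^{i\epsilon\xi/2}P(\xi)\left(\frac{\sin\sigma\xi}{\sigma\xi}\right)^{2m}.$$
Then $\supp\psi\subset[0,\epsilon]$. If we normalize $\max_\R|\hat\psi|=1$, then $|P|\le2^m$ for $|\sigma\xi|\le1$. Chebyshev's inequality gives $|P(\xi)|\le(4|\sigma\xi|)^m$ for $|\sigma\xi|\ge1$. Thus
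$$|\hat\psi(\xi)|\le\left(\frac L{2|\xi|}\right)^m,\qquad|\xi|\ge L .$$
This proves (i) and (ii) for any choice of $P$.

By (ii), $\psi*\phi$ differs negligibly from
$$f(t)=\frac1{2\pi}\int_{-L}^L\hat\psi(\xi)\hat\phi(\xi)e^{-i\xi t}d\xi .$$
For each component $l$ of $W'$ we require $f$ to vanish to order $k=\lceil3L|l|\rceil$ at the center of $l$. These are at most $3\epsilon L/100+O(1)\le m$ linear conditions, so some $P\ne0$ satisfies them. After normalization $|f^{(k)}|\le L^{k+1}$, and Taylor's formula gives
$$|f|\le\frac{L\,(L|l|/2)^k}{k!}\le L\,2^{-k}\qquad\text{on }l.\qedhere$$
\end{proof}

\subsection{The limit measure is recurrent}

\begin{prop}
Let $J=[j_1,j_2]\subset I$ with $|J|>D$. Let $0<\epsilon<D/5$ be such that $[j_1-4\epsilon,j_2+4\epsilon]\subset I$. Then there is a finitely supported measure $q$, with extreme atoms in
$$S_-=[-\epsilon,3\epsilon]\qquad\text{and}\qquad S_+=[D-2\epsilon,D+2\epsilon]$$
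respectively, such that
$$q*u=0\qquad\text{on }\ Y=[j_1+D-2\epsilon,\ j_2+3\epsilon].$$
Consequently, $u$ coincides on $J$ with a discrete solution of $q*v=0$, where $\supp q$ has diameter at most $D+3\epsilon$.
\end{prop}

The idea of looking for finitely supported solutions on large finite pieces with small boundary is familiar from convolution equations on amenable groups; cf.\ \cite{El}.

\begin{proof}
The last statement follows from the first by Lemma 2.1(ii).

Put $S=[-\epsilon,D+2\epsilon]$ and $X_0=X\cap(Y-S)$. The set $X_0$ is finite. Let $\NN$ be the linear space of finitely supported measures $q$ on $S$ such that $q*u=0$ on $Y$, that is,
\begin{equation}\label{system}
\sum_{x\in X_0}a_x\,q_{\tau-x}=0,\qquad\tau\in Y .
\end{equation}
A linear space is not a union of two proper subspaces. So it is enough to exclude the following possibility: {\it for $S_0=S_-$ or for $S_0=S_+$, every element of $\NN$ vanishes on $S_0$.} Assume that this is the case.

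\ms\no{\it Step 1: estimates.} Apply Lemma 4.2 with $E=X_0-X_0$ and $|W|<\epsilon/100$. Then apply Lemma 4.3 to a set $W'$ containing a neighborhood of $W$. The functions $g_n=\psi_n*\phi_n$ are supported in $[0,D+\epsilon]$. For each fixed $p\in\RR$ and all large $n$ we have:

\ms\no(a) $|p[n]*g_n|\le CL_n$, and $p[n]*g_n=0$ outside $S$;

\no(b) if $p\in\pp$, then $p[n]*g_n$ is negligible on $\R$;

\no(c) $p[n]*g_n$ is negligible on $W$;

\no(d) $\sum_{x\in X_0}\big((pU_x)[n]*g_n\big)(\tau-x)$ is negligible for $\tau\in Y$.

\ms\no The bounds in (a) and (b) follow from Fourier inversion and Lemma 4.3(i),(ii).

For (c), take a smooth function $\chi$ supported in $W'$ and equal to $1$ near $W$. For large $n$ we have on $W$
$$|p[n]*g_n|=|p[n]*(\chi g_n)|\le C\|\widehat{\chi g_n}\|_1\le C\|\chi g_n\|_2^{1/2}\|(\chi g_n)'\|_2^{1/2}.$$
The first factor is negligible by Lemma 4.3(iii), and the second is $O(L_n)$.

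For (d), note that $Y-[0,\epsilon]$ is a compact subset of $I_D$. The terms with $x\in X\setminus X_0$ can be added to the sum, since they vanish for large $n$: for them $\tau-x\notin S$. By (A4) the sum is then equal to $(p[n]*\psi_n*e_n)(\tau)$. This is negligible by (A1) and Lemma 4.3(i),(ii).

\ms\no{\it Step 2: elimination.} Let $t\in S_0\setminus W$, and let $B$ be its component in $S\setminus W$. Consider the finite matrix over $\RR$
$$\big(U_{\tau-s}\big),\qquad\tau\in(B+X_0)\cap Y,\quad s\in B,$$
where the entry is zero if $\tau-s\notin X_0$.

Substitute $a_x$ for $U_x$. Any vector in the kernel of the resulting matrix solves the whole system \eqref{system}, because the other equations do not involve $B$. By our assumption its $t$-coordinate is zero. So the $t$-th coordinate vector is a linear combination of the rows, with coefficients in the field generated by the $a_x$. Clearing denominators and using \eqref{generic}, we get identities in $\RR$:
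\begin{equation}\label{id}
p\cdot1_{\{s=t\}}=\sum_\tau p_\tau U_{\tau-s}+r_s\quad(s\in B),\qquad p\notin\pp,\quad r_s\in\pp .
\end{equation}
Since $B\subset t+F$, only finitely many matrices occur as $t$ varies, up to translation of the indices. We can therefore use finitely many polynomials altogether. As $\pp$ is prime, we can also use the same $p$ for all $t$, by taking a product.

Substitute the measures $u_{n,x}$ in \eqref{id}, convolve with $g_n$, evaluate at $s$, and sum over $s\in B$. We obtain
$$(p[n]*g_n)(t)=\sum_\tau\ \sum_{x\in X_0:\ \tau-x\in B}\big((p_\tau U_x)[n]*g_n\big)(\tau-x)+\sum_{s\in B}(r_s[n]*g_n)(s).$$
The last sum is negligible by (b). Each point $\tau-x$ with $x\in X_0$ is adjacent to a point of $B$. If it is not in $B$, then it lies in $W$ or outside $S$. By (a) and (c), extending the inner sum to all $x\in X_0$ makes a negligible change. The extended sum is negligible by (d).

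These estimates are uniform in $t\in S_0\setminus W$, and (c) covers $t\in W$. We conclude that
\begin{equation}\label{end}
h_n=p[n]*\psi_n*\phi_n\quad\text{is negligible on }S_0,\qquad\nu(p)=0 .
\end{equation}

\ms\no{\it Step 3: the ends of the support.} We show that \eqref{end} is impossible; this is a quantitative form of Titchmarsh's convolution theorem. By Lemma 4.3(i) and \eqref{usc}, we can assume that $\langle\hat\psi_n\rangle\to w$, where $w$ is subharmonic,
$$w\le\epsilon y^-,\qquad\text{and}\qquad w(\xi)=0\ \text{ for some }\xi\in[-1,1].$$
By \eqref{phi}, $\langle\hat h_n\rangle\to w+Dy^-$.

Let $S_0=S_-$. From (a) and \eqref{end} we get, for $y>0$,
$$|\hat h_n(L_nz)|\le Ce^{-cL_n+\epsilon L_ny}+CL_ne^{-3\epsilon L_ny}.$$
So $w\le-3\epsilon y$ for small $y>0$, while $w\le\epsilon|y|$ for $y<0$.

Let $S_0=S_+$. Then for $y<0$,
$$|\hat h_n(L_nz)|\le Ce^{-cL_n+(D+2\epsilon)L_n|y|}+CL_ne^{(D-2\epsilon)L_n|y|}.$$
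So $w\le-2\epsilon|y|$ for $y<0$ close to zero, while $w\le0$ for $y>0$.

In both cases the mean of $w$ over a small disc centered at $\xi$ is negative. This contradicts $w(\xi)=0$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem A}
The definitions and Proposition 2.3 give
$$\sup_K\ell(K)\le\ell(\Omega)\le\sup_Kr(K)\le\sup_Jr(J\setminus X).$$
Let $D>\sup_K\ell(K)$. We show that $r(J\setminus X)\le D$ for every $J$. This makes all four quantities equal, and Proposition 2.3 then shows that the infimum is attained.

If $|J|\le D$, we use Dirac combs with steps slightly larger than $D$. Otherwise, choose a bounded open interval $I'\supset J$ with $\bar I'\subset I$ and with endpoints outside $X$. Proposition 3.3 applies to $I'$ and $X'=X\cap I'$, and Section 4.1 gives a limit measure $u\ne0$ on $X'$. Enlarging $J$ inside $I'$, we can assume that $X'\subset J$. By Proposition 4.4, $u$ coincides on $J$ with a recurrent measure of order at most $D+3\epsilon$, where $\epsilon$ is arbitrarily small.

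\ms Now let $I=\R$ and $D>\sup_Jr(J\setminus X)$. It remains to prove that $r(\R\setminus X)\le D$. Choose recurrent measures $v_n$ with no atoms in $[-n,n]\setminus X$, and finitely supported measures $\phi_n$ of total variation $1$ with $\phi_n*v_n=0$. As in Section 3.3, we can make the extreme atoms of $\phi_n$ equal to $0$ and $D$. Normalize $v_n$ so that its masses in $[-n,n]$ are bounded by $1$, and put
$$u_{n,x}=v_n(\{x\})\,1_{\{|x|\le n\}}\,\delta_0,\qquad e_n=0 .$$
By Lemma 2.1(i), $v_n$ has an atom in the finite set $X\cap[0,D]$ when $n\ge D$. Along a subsequence this is the same point $x_*$. Also, $\Phi_n(iL)$ has a non-zero limit as $L\to\infty$. So if $L_n$ grows fast enough, we have an approximate recurrence on $(\R,X)$. Let $u$ be its limit measure.

Apply Proposition 4.4 to an interval of length $3D$. We get a measure $q_0$ with $q_0*u=0$ on a closed interval $Y_0$ longer than $2D$. Next apply it to $J=[-T,T]$ with $T$ large. We get $q$ and $v$ with $q*v=0$ and $v=u$ on $J$. The measure $q_0*v$ is annihilated by $q$ and vanishes on $Y_0$, so it is zero by Lemma 2.1(i). Letting $T\to\infty$, we get $q_0*u=0$ on $\R$. Thus $r(\R\setminus X)\le D+3\epsilon$. \qed

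\subsection{Proof of Theorem B}
Part (i) follows from Section 2.3, applied to a Dirac comb. If $R(\Lambda)=\infty$, then no compactly supported measure annihilates $\EE_\Lambda$, as one sees by smoothing; so $\EE_\Lambda$ is complete in $C(\R\setminus X)$. The other half of (ii) follows from Theorem A and the next statement. It may be compared with the periodicity theorem of Lev and Olevskii \cite{LO} for tempered measures with separated support and spectrum.

\begin{prop}
If the support of a recurrent measure $u$ satisfies \eqref{growth}, then it contains a two-sided arithmetic progression.
\end{prop}

\begin{proof}
Let $q*u=0$, where the extreme atoms of $q$ are $0$ and $D$. Let $\Gamma$ be the group generated by $\supp q$. The restriction of $u$ to any coset of $\Gamma$ satisfies the same equation. After a translation we can therefore assume that $u$ lives on $\Gamma$, which we identify with $\Z^k\subset\C^k$.

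Multiplication by a coordinate function is a derivation with respect to convolution. By induction on $d$ it follows that
\begin{equation}\label{der}
q^{*(d+1)}*(Pu)=0
\end{equation}
for every polynomial $P$ on $\C^k$ of degree at most $d$. By Lemma 2.1(i), if such a polynomial vanishes at the atoms of $u$ in $[0,(d+1)D]$, then it vanishes on all of $\supp u$.

Let $V$ be the Zariski closure of $\supp u$. By \eqref{growth}, the restrictions to $V$ of polynomials of degree at most $d$ form a space of dimension $o(d^2)$, along a sequence of $d$'s. Hence $\dim V\le1$. Since $\supp u$ is infinite, some component $V_1$ of $V$ is an irreducible curve.

Choose $P$ vanishing on the other components, but not identically on $V_1$. Then $v=Pu$ is non-zero and supported on $V_1$. By \eqref{der}, $q'*v=0$ for a finitely supported $q'$ on $\Gamma$ with an atom at $0$. So for each of the infinitely many atoms $x$ of $v$ there is $s\in\supp q'\setminus\{0\}$ such that $x-s$ is also an atom. For one such $s$ the set $V_1\cap(V_1+s)$ is infinite. Therefore $V_1=V_1+s$, and $V_1$ is a line.

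Thus $v$ is supported on a progression $x_0+h\Z$. It is annihilated by the restriction of $q'$ to $h\Z$, so its masses form a non-zero two-sided linear recurrence sequence. By the Skolem-Mahler-Lech theorem \cite{Le}, the zero set of such a sequence is the union of a finite set and finitely many residue classes. Its complement contains a residue class up to a finite set, and hence a whole residue class of a larger modulus.
\end{proof}

\subsection{Proof of the corollary}
Take $p+1-k$ distinct $p$-th roots of unity $\zeta_j$. Some non-trivial combination of the sequences $\zeta_j^n$ vanishes on the $p-k$ classes outside $X$. This gives a recurrent measure of order at most $p+1-k$, and $\hat q$ has only real zeros.

Conversely, let $u$ be a recurrent measure on $X$ of order at most $D$. We can assume that $q$ has an atom at $0$, and replace $q$ by its restriction to $\Z$. Then
$$u_n=\sum_{j=1}^mP_j(n)\alpha_j^n,\qquad m\le D,$$
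with distinct $\alpha_j\ne0$ and non-zero polynomials $P_j$. On each class outside $X$, the terms with $\alpha_j^p=\alpha_1^p$ must add up to zero by themselves. Taking the coefficients of the highest power of $n$ in these terms, we get a non-trivial combination of at most $m$ characters of $\Z/p\Z$ with $p-k$ zeros. By Chebotarev's theorem, all minors of the matrix $(e^{2\pi ijn/p})_{0\le j,n<p}$ are non-zero; see \cite{Ta}. Hence $m>p-k$. It remains to apply Theorem A. \qed

\subsection{Proof of Theorem C}
Let $K$ be as in the theorem. There are points $x_1\in(\frac13-\delta,\frac13)$ and $x_2\in(\frac23,\frac23+\delta)$ outside $K$. The progression $x_1+(x_2-x_1)\Z$ has no other points in $[0,1]$. Applying Proposition 2.3 to its complement, we get $\ell(K)\le\frac13+2\delta$.

For the lower bound, let $X\subset(0,1)$ be a finite set, linearly independent over $\Q$, such that the components of $(0,1)\setminus X$ are shorter than $\delta$. Every compact subset of $(0,1)\setminus X$ lies in an admissible set $K$. By Theorem A, it is enough to show that
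$$r(J\setminus X)\ge|J|/3$$
for all compact intervals $J\subset(0,1)$.

Suppose that $u$ is recurrent and has no atoms in $J\setminus X$. Let $q*u=0$, where $q$ has extreme atoms $0$ and $D\le|J|/3$. By Lemma 2.1(i), $u$ has an atom $x_0$ in the closed middle third of $J$. Choose a $\Q$-linear map $\chi:\R\to\Q$ with $\chi(x_0)=1$ and $\chi=0$ on $X\setminus\{x_0\}$. Let $s_0$ maximize $\chi$ on $\supp q$.

If $s+x=s_0+x_0$ with $s\in\supp q$ and $x\in\supp u$, then $|x-x_0|\le D$, so $x\in X$. For $x\ne x_0$ we would have $\chi(s)=\chi(s_0)+1$, which is impossible. Thus the mass of $q*u$ at $s_0+x_0$ is $q_{s_0}u_{x_0}\ne0$, a contradiction. \qed

\subsection{Three intervals}
Finally we verify \eqref{three}. The equality $\ell(\Omega_0)=1$ follows from Landau's theorem. Let $0<\delta\le1$. The measure $\sum_n\sin\frac{\pi(n+1)}3\,\delta_n$ is recurrent of order $2$ and has no atoms in $\Omega_\delta$. So $\ell(\Omega_\delta)\le2$.

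Suppose that a recurrent measure $u$ has no atoms in $[-1,2]\setminus\{0,1\}$, and that $q*u=0$, where $q$ has extreme atoms $0$ and $D<2$. By Lemma 2.1(i), $u_0u_1\ne0$. The equation gives
$$u_0q_\tau+u_1q_{\tau-1}=0,\qquad D-1\le\tau\le2 .$$
Taking $\tau=D$ and then $\tau=D-1$, we get $q_{D-2}\ne0$, although $D-2<0$. By Theorem A, $\ell(\Omega_\delta)\ge2$.

\end{document}
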